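# Super Janus for General Marginal Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Super Janus domain wall of Clark and Karch is a general feature of 5D $\mathcal N=2$ gauged supergravity. For any vector and hypermultiplet content and any gauge group, two nearby supersymmetric AdS$_5$ vacua with the same unbroken symmetry are joined by a smooth AdS$_4$-sliced wall. The wall has four supercharges and sources no relevant operator. This gives type IIB interfaces in the Klebanov–Witten theory across which the two gauge couplings jump independently. For theories with only hypermultiplets, a symmetric scalar manifold and a moduli space of maximal dimension, the vacua need not be nearby. Every pair is joined by exactly one wall, which we find by quadratures.

## 1 Introduction

The Janus solution [1] describes $\mathcal N=4$ Yang–Mills theory with a coupling that jumps across a plane. The jump breaks supersymmetry, but part of it can be recovered by adding operators on the interface [2]. Clark and Karch found the corresponding wall, Super Janus, by numerically integrating the BPS equations of 5D $\mathcal N=2$ supergravity with one hypermultiplet [3]. Their solution has since been integrated analytically and lifted on every Sasaki–Einstein manifold [4–6]. In all these lifts the coupling that jumps is the axio-dilaton.

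A general $\mathcal N=1$ superconformal theory has other marginal couplings, and its bulk dual has a larger moduli space of AdS$_5$ vacua. We ask whether these couplings can also jump supersymmetrically. Theorem 1 shows that they can, in every 5D $\mathcal N=2$ supergravity with vector and hypermultiplets, for jumps below a nonzero bound that keep the unbroken symmetry. The proof uses neither a symmetry of the moduli space nor an explicit scalar metric. Theorem 2 treats jumps of any size for a class of symmetric spaces that includes the model of [3], and classifies all the walls.

## 2 Review of Super Janus

### 2.1 Super Janus itself

Throughout, the metric is

$$ds^2=e^{2U(z)}ds^2_{AdS_4}+dz^2, \tag{1}$$

with slices of unit radius. The scalars depend only on $z$, the gauge fields vanish, and the asymptotic AdS$_5$ radius is one.

In [3] the scalar manifold is $SU(2,1)/U(2)$ and the superpotential is $W=1+r^2/V$. The vacua lie at $r=0$, where $V$ is the dilaton. A Janus geometry requires $U$ to have a minimum, which restricts the value at the minimum to

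$$1<e^{-U(0)}<\tfrac65 . \tag{2}$$

In this range $V$ interpolates between two constants. The field $r$, dual to a dimension 3 operator, falls as $e^{-3|z|}$.

### 2.2 Later supersymmetric Janus solutions

D'Hoker, Estes and Gutperle obtained the ten-dimensional solution [4], and Suh showed that it is the lift of Super Janus [5]. Bobev, Gautason, Pilch, Suh and van Muiden extended it to all Sasaki–Einstein compactifications [6], which is the most general earlier result we know.

Analytic solutions with more supersymmetry are given in [7,8], and Gautason has recently embedded them in a three-parameter family [9]. Walls with mass sources, walls ending on the Leigh–Strassler point, and walls in half-maximal supergravities have been found numerically [10,11]. Each of these works solves a particular model. The general BPS conditions for curved walls are known [13,14], but we know of no general existence result for walls with two AdS$_5$ ends.

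## 3 $\mathcal N=2$ gauged SUGRA in 5D

We use the theory of [12,14] without tensor multiplets, and absorb the gauge coupling into the Killing vectors and prepotentials.

The vector multiplet scalars form an element $h=h^IT_I$ of the gauge algebra $\mathfrak g$, subject to $C_{IJK}h^Ih^Jh^K=1$. With $h_I=C_{IJK}h^Jh^K$,

$$g^{xy}\partial_xh_I\,\partial_yh^J=-\tfrac23(\delta_I^J-h_Ih^J),\qquad h_I\nabla_x\partial_yh^I=\tfrac23g_{xy},\qquad f_{IJ}{}^Kh^Jh_K=0 . \tag{3}$$

The hyperscalars $q$ lie on a quaternionic Kähler manifold $\mathcal Q$, with local complex structures obeying $\mathcal J_1\mathcal J_2=\mathcal J_3$. The Killing vectors satisfy $[k_I,k_J]=f_{IJ}{}^Kk_K$ and

$$3\nabla P^r_I=\mathcal J_rk_I,\qquad \nabla k_I=-\tfrac32P_I^r\mathcal J_r+L_I, \tag{4}$$

$$g(\mathcal J_rk_I,k_J)=9(P_I\times P_J)^r-3f_{IJ}{}^KP^r_K . \tag{5}$$

Here $L_I$ is antisymmetric and commutes with every $\mathcal J_r$.

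We write $P=h^IP_I$, $k=h^Ik_I$, $L=h^IL_I$ and $\Phi=(h,q)$. For $\lambda\in\mathfrak g$ we write $k_\lambda=\lambda^Ik_I$, $h_\lambda=\lambda^Ih_I$, and so on. A gauge transformation acts as $\delta_\lambda\Phi=([h,\lambda],k_\lambda)$. The Lagrangian is

$$\tfrac12\mathcal R-\tfrac12|\partial\Phi|^2-\mathcal V,\qquad \mathcal V=-6|P|^2+\tfrac92|\partial_xP|^2+\tfrac12|k|^2 . \tag{6}$$

By a *vacuum* we mean a supersymmetric AdS$_5$ vacuum. This is a point where [12,15]

$$k=0,\qquad P_I=h_IP,\qquad P\neq0 . \tag{7}$$

A wall *joins* $p_-$ to $p_+$ if it is smooth for all real $z$, with $U\to\infty$ and $\Phi\to p_\pm$ as $z\to\pm\infty$. Gauge equivalent vacua are identified.

**Theorem 1.** *Let $p$ be a vacuum of any such theory, normalized to $|P|=1$. There is a neighborhood of $p$ in which any two vacua $p_\pm$ with the same unbroken gauge algebra as $p$ are joined by a wall (1). The wall solves all the field equations and preserves four supercharges. Its scalars approach their limits as $O(e^{-2|z|})$.*

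The proof occupies sections 3.1–3.5.

### 3.1 Flow equations

Carry an oriented orthonormal frame $n_1,n_2,n_3$ of $SU(2)$ triplets along the wall, and refer all triplet indices to it. Put $a=e^{-U}$. The flow equations are

$$\Phi'=-3\nabla P^1,\qquad a'=-aP^1,\qquad D_zn_1=an_3,\qquad D_zn_2=0,\qquad D_zn_3=-an_1 . \tag{8}$$

In particular $q'=-\mathcal J_1k$. They are supplemented by the constraints

$$c_I\equiv P^2_I+i(P^3_I-ah_I)=0 . \tag{9}$$

Equivalently, $P^2=0$, $P^3=a$ and $\partial_xP^2=\partial_xP^3=0$. These are the BPS conditions of [13,14], written in a moving frame. We call a solution of (8) and (9) a *BPS wall*.

We will need the evolution of $c_I$ when only (8) is imposed. Equations (3) and (4) give

$$h_I'=2(P^1_I-h_IP^1),\qquad (P_I^2)'=\tfrac13g(\mathcal J_3k_I,k),\qquad (P_I^3)'=-aP^1_I-\tfrac13g(\mathcal J_2k_I,k).$$

Using (5), we obtain the linear homogeneous equation

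$$c_I'=-3P^1c_I+3P^1_I\,h^Jc_J+if_{IJ}{}^Kh^Jc_K . \tag{10}$$

*Supersymmetry.* Impose $\gamma_z\epsilon=-\sigma_1\epsilon$. The gaugino and hyperino variations then vanish by (8) and (9); see equations (3.30) and (3.34) of [14]. The gravitino equation $D_\mu\epsilon+\frac12\gamma_\mu P^r\sigma_r\epsilon=0$ becomes

$$\hat\nabla_m\epsilon=-\tfrac12\hat\gamma_m\sigma_3\epsilon,\qquad D_z\epsilon=\tfrac12(U'+a\sigma_3\sigma_1)\epsilon,$$

where hats refer to AdS$_4$. The second equation says that $e^{-U/2}\epsilon$ is independent of $z$ in the moving frame. The first is the Killing spinor equation of unit AdS$_4$, and it commutes with the projector. Four supercharges survive.

*Field equations.* On a BPS wall,

$$6(U'^2+a^2)=\tfrac12|\Phi'|^2-\mathcal V,\qquad U''=a^2-\tfrac13|\Phi'|^2,$$

which are the Einstein equations. Differentiating (8) and using (4) gives

$$\nabla_zq'+4U'q'=-Lk-\tfrac52P^r\mathcal J_rk+3\,\partial^xP^1\mathcal J_1\partial_xk .$$

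This equals $\nabla_q\mathcal V$, because $\nabla(\frac12|k|^2)=-\nabla_kk$. For the vector multiplet scalars the same operation gives

$$\partial_x\left(\tfrac92|\partial_yP^1|^2+\tfrac12|k|^2-6(P^1)^2\right),$$

which equals $\partial_x\mathcal V$ by (9). Finally, (5) and (8) give the gauge current

$$g(\delta_I\Phi,\Phi')=9(P^3P^2_I-P^2P^3_I). \tag{11}$$

The terms containing structure constants cancel between the two kinds of scalar. The current vanishes by (9), so the gauge field equations hold too.

### 3.2 The invariant subsector

Let $p=(h_0,q_0)$. The R-symmetry generator is $R=h_0\in\mathfrak g$. The unbroken algebra is $\mathbb RR\oplus\mathfrak f$, where the flavor algebra $\mathfrak f$ consists of the unbroken generators with $P_\lambda(q_0)=0$.

Let $\Gamma$ be the group generated by $\exp\mathfrak f$ and $\exp(2\pi R/3)$. By (4), it acts on $T_{q_0}\mathcal Q$ by maps that commute with every $\mathcal J_r$. Its fixed set through $q_0$ is therefore a totally geodesic quaternionic submanifold. We restrict $q$ to this submanifold and $h$ to the $\Gamma$-invariant subalgebra of $\mathfrak g$. In the dual theory this keeps the flavor singlets of even R-charge.

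The identities (3)–(5) hold in the subsector, and the flow (8) preserves it by symmetry. The covector $c_I$ is $\Gamma$-invariant there. Since $\Gamma$ preserves the positive gauge kinetic metric at $p$, this covector vanishes as soon as it vanishes on the invariant subalgebra. A BPS wall of the subsector is thus a BPS wall of the full theory.

From now on $\mathcal Q$, $\mathfrak g$ and $\mathfrak f$ refer to the subsector. It has $n_H$ hypermultiplets and $n_V$ vector multiplets, and we put $n_F=\dim\mathfrak f$. We have gained two properties:

- $\exp(2\pi R/3)$ acts trivially.
- For $\lambda\in\mathfrak f$, both $k_\lambda$ and $P_\lambda$ vanish identically. The second statement follows from the first by (4).

The vacua $p_\pm$ lie in the subsector, and they have the same R-symmetry generator as $p$. Indeed, their $h$ is unbroken and so belongs to $\mathbb RR\oplus\mathfrak f$, while (7) gives $h_\lambda=0$ for $\lambda\in\mathfrak f$. These equations have the nondegenerate linearization $\delta h_\lambda=-\frac23g(\lambda,\delta h)$, so $h=h_0$ is their only nearby solution. Also $|P|=1$ at $p_\pm$, since $P_R$ is parallel along the zero set of $k_R$.

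### 3.3 The linearized flow

Pure AdS$_5$ is the BPS wall

$$\Phi=p,\qquad P^1=\tanh z,\qquad P^3=a=\operatorname{sech}z . \tag{12}$$

Identify the tangent space of the vector multiplet manifold with $\mathfrak t=\{\lambda\in\mathfrak g:h_\lambda(p)=0\}$. At $p$ define

$$\mathcal K\lambda=k_\lambda,\qquad \rho\lambda=[R,\lambda],\qquad \Lambda=\nabla k_R,\qquad \hat{\mathcal J}=P^r\mathcal J_r,\qquad B=\hat{\mathcal J}\Lambda=\tfrac32+\hat{\mathcal J}L .$$

The maps $\rho$ and $\Lambda$ are antisymmetric, and the commutator of Killing vectors gives $\Lambda\mathcal K=-\mathcal K\rho$. The map $B$ is symmetric, commutes with $\hat{\mathcal J}$, and obeys

$$B\mathcal J_2=\mathcal J_2(3-B).$$

Its eigenvalues therefore come in pairs $(\Delta,3-\Delta)$, as is familiar from [12,15].

Because $\exp(2\pi R/3)$ acts trivially, the eigenvalues of $B$ and of $i\rho$ all lie in $3\mathbb Z$. In particular, $B$ has $2n_H$ eigenvalues $\ge3$ and $2n_H$ eigenvalues $\le0$.

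Write $\delta\Phi=(\xi,\eta)$. Linearizing (8) about (12) gives

$$\xi'=-w^1,\qquad \eta'=-\mathcal J_1(\Lambda\eta+\mathcal K\xi),\qquad w^r\equiv2P^r\xi-\mathcal K^T\mathcal J_r\eta . \tag{13}$$

Variations of $a$ and of the frame do not enter, since $\nabla P^r=0$ at $p$. The gauge directions are $(\xi,\eta)=(\rho\lambda,\mathcal K\lambda)$. They preserve (7), so $w^r$ and $\Lambda\eta+\mathcal K\xi$ vanish on them. The linearized constraints are

$$\delta c_\lambda=\tfrac13g(\lambda,w^2+iw^3),\qquad \lambda\in\mathfrak t . \tag{14}$$

As $z\to\pm\infty$, (13) tends to $\delta\Phi'=\mp H\delta\Phi$, with the symmetric matrix

$$H=\begin{pmatrix}2&-\mathcal K^T\hat{\mathcal J}\\ \hat{\mathcal J}\mathcal K&B\end{pmatrix}. \tag{15}$$

Let $n_0$ be the dimension of $\ker\rho\subset\mathfrak t$.

**Lemma 1.** *$H$ has exactly $n_+=2n_H+n_0$ positive eigenvalues, and each is at least 2.*

*Proof.* If $\rho\xi=0$, then $\hat{\mathcal J}\mathcal K\xi\in\ker B$. The off-diagonal terms therefore vanish on the sum of $\ker\rho$ and the positive eigenspaces of $B$. So $H\ge2$ on this space, which has dimension $n_+$.

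Now take the nonpositive eigenspaces of $B$, together with the gauge directions for $\lambda\perp\ker\rho$. The latter lie in $\ker H$, so $H\le0$ on this space. Its dimension is $2n_H+n_V-n_0$. The two dimensions add up to $4n_H+n_V$, and the min-max principle gives the claim. ∎

**Lemma 2.** *Suppose a solution of (13) tends to zero as $z\to-\infty$ and to a gauge direction as $z\to+\infty$. If $\delta c_\lambda(0)=0$ for all $\lambda\in\ker\rho$, the solution is zero.*

*Proof.* We treat the constraints, the vector multiplets and the hypermultiplets in turn.

(i) By (10) and (14),

$$w^2+iw^3=\operatorname{sech}^3z\;e^{i\rho z}\,(w^2+iw^3)\big|_{z=0}.$$

The component in $\ker\rho$ vanishes by assumption. Any other component has $|i\rho|\ge3$, so if nonzero it would fail to tend to zero at one end. Hence $w^2=w^3=0$.

(ii) Define

$$\zeta=\mathcal K^T(\Lambda\eta+\mathcal K\xi),\qquad m^2=\mathcal K^T\mathcal K+\rho^T\rho\ge0 .$$

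The linearized current (11) now vanishes, which says $\mathcal K^T\eta'=\rho\xi'$. With $\mathcal K^T\Lambda=-\rho\mathcal K^T$, equation (13) gives

$$\zeta'=-m^2w^1,\qquad (w^1)'=-2\tanh z\;w^1-\zeta .$$

Hence $\zeta''+2\tanh z\;\zeta'=m^2\zeta$. Since $\zeta\to0$ at both ends, the maximum principle in each eigenspace of $m^2$ gives $\zeta=0$. Thus $w^1\in\ker m^2=\mathfrak f$.

For $\lambda\in\mathfrak f$ we have $g(\lambda,w^r)=2P^rg(\lambda,\xi)$. So $w^3=0$ implies $g(\lambda,w^1)=0$. Therefore $w^1=0$, and $\xi$ is constant and hence zero.

(iii) On the background $\mathcal J_1=(\tanh z+\operatorname{sech}z\,\mathcal J_2)\hat{\mathcal J}$. Decompose $\eta$ into pieces $u+\mathcal J_2v$, with $Bu=\Delta u$, $Bv=\Delta v$ and $\Delta\in\{3,6,\dots\}$. Then

$$\begin{aligned}u'&=-\Delta\tanh z\;u-(\Delta-3)\operatorname{sech}z\;v,\\ v'&=(\Delta-3)\tanh z\;v-\Delta\operatorname{sech}z\;u .\end{aligned} \tag{16}$$

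Because $\xi=0$, the limit $\eta(+\infty)=\mathcal K\lambda$ has $\rho\lambda=0$ and so lies in $\ker B$. For $\Delta>3$, then, $v$ tends to zero at both ends. It satisfies

$$v''+4\tanh z\;v'=(\Delta+1)(\Delta-3)v,$$

so $v=0$ by the maximum principle, and $u=0$ follows. For $\Delta=3$,

$$u=u_0\operatorname{sech}^3z,\qquad v=-u_0(2+3\tanh z-\tanh^3z). \tag{17}$$

Thus $\mathcal K\lambda=-4\mathcal J_2u_0$, and

$$0=g(\lambda,w^2)=4|u_0|^2\operatorname{sech}^3z .$$

Hence $u_0=0$. ∎

The restriction to the subsector matters here. For a chiral operator with $\Delta=2$, equation (16) has the normalizable solution $u=\tanh z\operatorname{sech}^2z$, $v=\operatorname{sech}^3z$. This is a marginal interface coupling, which could obstruct the nonlinear problem. It is charged under $\Gamma$, so the jump does not source it.

### 3.4 The nonlinear solution

We first solve (8) with only some of the constraints imposed, and then show that the others follow.

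*Initial data.* For $\Phi(0)$ near $p$, start the flow with $a=|P|$, $n_3=P/|P|$ and a fixed smooth choice of $n_2\perp P$. Then $h^Ic_I=0$ at $z=0$. The choice $\Phi(0)=p$ gives (12).

*The two ends.* The system (8) is smooth at $a=0$, where every vacuum, with any frame, is a fixed point. Consider the fixed point at the $z\to+\infty$ end of (12). Its linearization has the eigenvalues of $-H$, an eigenvalue $-1$ from $a$, and three zeros from the frame. By Lemma 1, $n_++1$ of these are at most $-1$, and the rest are nonnegative.

We use the strong stable manifold theorem [16] in the following form. Suppose the linearization of a smooth flow at a fixed point has no eigenvalue of real part $-\frac12$. Then the nearby trajectories that approach the point as $O(e^{-z/2})$ fill a smooth manifold, tangent to the spectral subspace with real part below $-\frac12$. The manifold and its trajectories depend smoothly on parameters.

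Take the fixed point itself as the parameter, let the limiting frame vary freely, and flow back to $z=0$. Do the same at the other end with $z$ reversed. When $p_\pm=p$, the resulting manifolds contain every nearby value of $a$ and of the frame over $\Phi=p$. They are therefore transverse to our slice of initial data. We obtain two manifolds of initial values $\Phi(0)$:

- $\Sigma_-$, of dimension $n_+$, whose trajectories tend to $p_-$ as $z\to-\infty$.
- $\Sigma_+$, of dimension $n_++n_V-n_F$, whose trajectories tend to $e^\lambda p_+$ as $z\to+\infty$, for some small $\lambda\in\mathfrak t$ orthogonal to $\mathfrak f$.

For $p_\pm=p$, their tangent vectors at $p$ are initial values of solutions of (13). These tend to zero at $-\infty$ for $\Sigma_-$, and to a gauge direction at $+\infty$ for $\Sigma_+$.

*Matching.* We require a point of $\Sigma_-$ to equal a point of $\Sigma_+$, which gives $4n_H+n_V$ equations. We also require $c_\lambda(0)=0$ for $\lambda\in\ker\rho$. This gives $2n_0-n_F$ real equations, since $P^2_\lambda$ vanishes identically for $\lambda\in\mathfrak f$. The total equals the number of unknowns:

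$$(4n_H+n_V)+(2n_0-n_F)=\dim\Sigma_-+\dim\Sigma_+ .$$

At $p_\pm=p$ the Jacobian has no kernel, by Lemma 2, so it is invertible. The implicit function theorem gives a locally unique solution whenever $p_\pm$ lie within a small distance $\varepsilon$ of $p$. This is a trajectory of (8) defined for all $z$, and it satisfies

$$|\Phi-p|+|P^1-\tanh z|\le C\varepsilon,\qquad |\Phi'|\le C\varepsilon e^{-|z|/2}. \tag{18}$$

Here and below, $C$ denotes constants independent of $\varepsilon$.

*The remaining constraints.* Put $c=h^Ic_I$ and

$$\tilde c_I=c_I-h_Ic=(P_I-h_IP)\cdot(n_2+in_3).$$

Equation (10) becomes

$$c'=(h^I)'\tilde c_I,\qquad \tilde c_I'=-3P^1\tilde c_I+if_{IJ}{}^Kh^J\tilde c_K+\tfrac12h_I'c-h_Ic' . \tag{19}$$

Define $y$ by $\tilde c_\lambda=\frac13g(\lambda,y)$ for $\lambda\in\mathfrak t$, using the metric at $p$. Since $h^I\tilde c_I=0$, the vector $y$ determines $\tilde c$. The norm $\|y\|=\sup_z e^{|z|/2}|y|$ is finite, because $\tilde c$ vanishes at vacua.

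From $c(0)=0$ and (18) we get $|c|\le C\varepsilon\|y\|$. Hence

$$y'=(-3\tanh z+i\rho)y+F,\qquad \|F\|\le C\varepsilon\|y\| .$$

Solve this by variation of constants, with the kernel

$$G(z,\tilde z)=(\cosh\tilde z/\cosh z)^3\,e^{i\rho(z-\tilde z)} .$$

Integrate from $0$ on $\ker\rho$, from $+\infty$ where $i\rho\ge3$, and from $-\infty$ where $i\rho\le-3$. In each case the boundary term vanishes, and on the range of integration

$$e^{(|z|-|\tilde z|)/2}\,G(z,\tilde z)\le8e^{-|z-\tilde z|/2}.$$

It follows that $\|y\|\le C\varepsilon\|y\|$. For small $\varepsilon$ this forces $y=0$, and then $c=0$. The trajectory is a BPS wall.

### 3.5 Asymptotic behavior

The constraints give $n_1\to\pm P$ exponentially at the two ends. The deviation from the limiting vacuum therefore obeys

$$\delta\Phi'=\mp\big(H_\pm+O(e^{-|z|/2})\big)\delta\Phi,$$

where $H_\pm$ is the matrix (15) of that vacuum. By Levinson's theorem on integrable perturbations of constant linear systems, a decaying solution falls at the rate of a positive eigenvalue of $H_\pm$. Lemma 1 applies at $p_\pm$, since they have the same $R$ and $\mathfrak f$ as $p$. Hence $\delta\Phi=O(e^{-2|z|})$, which completes the proof of Theorem 1. ∎

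A source for an operator of dimension $\Delta>2$ would appear as $e^{(\Delta-4)|z|}$, and a source for $\Delta=2$ as $|z|e^{-2|z|}$. Both are excluded, and the fields outside the subsector are not excited at all. Away from the interface, the dual theory is the undeformed SCFT with couplings $p_-$ or $p_+$.

For a small jump $\delta$, tangent to the space of vacua and orthogonal to the gauge orbit, (17) gives the leading profile

$$\delta q=\tfrac14(2+3\tanh z-\tanh^3z)\,\delta+\tfrac14\operatorname{sech}^3z\;\mathcal J_2\delta . \tag{20}$$

The second term is the expectation value of the dimension 3 partner of the jumping coupling. Its coefficient is the same in every theory.

### 3.6 Super Janus on the conifold

Type IIB on $T^{1,1}$ is dual to the Klebanov–Witten theory [17]. It has a consistent $\mathcal N=2$ truncation with one vector multiplet, $\mathcal Q=SO(4,3)/(SO(4)\times SO(3))$ and gauge group $U(1)\times\mathbb R$ [18].

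Louis and Muranaka determined the vacua of this truncation [19]. They are labeled by the axio-dilaton $\tau$ and by the periods of $B_2$ and $C_2$ on the two-cycle. At each of them the unbroken gauge group is $U(1)_R$, so Theorem 1 applies. The group $SL(2,\mathbb R)$ and constant shifts of the periods are symmetries that act transitively on these vacua. The neighborhood in the theorem can therefore be given a uniform radius.

**Corollary.** *There is an $\varepsilon_0>0$ such that any two of these AdS$_5\times T^{1,1}$ vacua at moduli space distance less than $\varepsilon_0$ are joined by a smooth supersymmetric Janus solution of type IIB supergravity, with $SU(2)\times SU(2)$ symmetry.*

In [6] only $\tau$ jumps. Here the period $b=(4\pi^2\alpha')^{-1}\int B_2$, which controls the difference of the two inverse squared gauge couplings, jumps as well. Supergravity measures $B_2$ in units of the squared AdS radius, so a change $\delta b$ is a distance of order $\delta b/\sqrt{g_sN}$. At large 't Hooft coupling the corollary therefore covers jumps through a whole period of $b$.

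## 4 Jumps of arbitrary size

We now take no vector multiplets and let $\mathcal Q$ be a noncompact symmetric space. The vacua form the zero set $\mathcal M$ of $k$. This is a connected, totally geodesic, Hermitian symmetric subspace, with complex structure $\hat{\mathcal J}$. We assume that it has the largest possible dimension, $2n_H$. Equivalently, $B$ has only the eigenvalues 0 and 3. Examples are:

| Isometry group of $\mathcal Q$ | $\mathcal M$ |
|---|---|
| $SU(2,n)$ | $\mathbb{CH}^m\times\mathbb{CH}^{n-m}$ |
| $SO(4,n)$ | $SO(2,n)/(SO(2)\times SO(n))$ |
| $E_{7(-5)}$ | $E_{6(-14)}/(Spin(10)\times U(1))$ |

The model of [3] is the first entry with $n=1$.

**Theorem 2.** *In such a theory every ordered pair of vacua is joined by exactly one BPS wall, up to a constant gauge transformation and a shift of $z$. The wall is given by (23) below.*

### 4.1 A two-charge solution

Start with $\mathcal Q=SO(4,2)/(SO(4)\times SO(2))$, the space of positive 4-planes in $\mathbb R^{4,2}$. Let $R$ rotate two orthonormal positive vectors $e_1,e_2$ into each other. Split $\mathbb R^{4,2}=V_1\oplus V_2$, with $V_i\cong\mathbb R^{2,1}$ and $e_i\in V_i$.

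The 4-planes that are sums of positive 2-planes in $V_1$ and $V_2$ form a product of hyperbolic planes, $\mathcal S=\mathbb H^2\times\mathbb H^2$. Its complex structure is a parallel section of the quaternionic structure, and we take it as $\mathcal J_2$. The reflection of $V_2$ fixes $\mathcal S$ and $\mathcal J_2$, and it reverses $k$, $\mathcal J_1$ and $\mathcal J_3$. Hence $P^2=0$ on $\mathcal S$, and the flow $q'=-\mathcal J_1k$ is tangent to $\mathcal S$.

Choose coordinates $(\chi_i,x_i)$ in which the unit normal to the 2-plane in $V_i$ has component $\sinh\chi_i$ along $e_i$. The projection of $e_i$ on the plane then has length $\cosh\chi_i$. The prepotential is proportional to the self-dual part of the projection of $e_1\wedge e_2$. Therefore

$$ds^2_{\mathcal S}=\sum_{i=1}^2\big(d\chi_i^2+\cosh^2\chi_i\,dx_i^2\big),\qquad W\equiv|P|=\cosh\chi_1\cosh\chi_2 . \tag{21}$$

The scale of the metric is fixed by $B=3$ in the $\chi_i$ directions. The locus $\chi_i=0$ is a maximal flat of $\mathcal M$.

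Since $3W\nabla W=P^r\mathcal J_rk$, the flow is $q'=-3(U'+a\mathcal J_2)\nabla\log W$. With $s_i=\sinh\chi_i$ and a suitable orientation of the $x_i$, it reads

$$s_i'=-3U's_i,\qquad x_i'=\frac{3e^{-U}s_i}{1+s_i^2}. \tag{22}$$

Introduce two integration constants $j_1,j_2$. The solution is

$$\boxed{\;s_i=j_ie^{-3U},\qquad U'^2=(1+j_1^2e^{-6U})(1+j_2^2e^{-6U})-e^{-2U},\qquad x_i'=\frac{3j_ie^{-4U}}{1+j_i^2e^{-6U}}\;} \tag{23}$$

For $j_1=j_2$ it lies in $SU(2,1)/U(2)$ and is the known solution of [3,4,6], with $s_i=r/\sqrt V$. For $j_2=0$ it lies in $SO(4,1)/SO(4)$.

### 4.2 The critical range

Define

$$\mu(s)=3\sum_i\frac{s_i^2}{1+s_i^2},\qquad \Omega=\{s\in\mathbb R^2:\mu(s)<1\}.$$

The warp factor obeys $U''=e^{-2U}-\mu W^2$. At a turning point $z=0$, where $s=\bar s$, we have

$$e^{-U}=W,\qquad U''=W^2(1-\mu),\qquad j=\bar s/W(\bar s)^3 .$$

If $\mu(\bar s)=1$, then $U$ and $s$ are constant and $x$ is linear in $z$. A wall joining two vacua has a minimum of $U$, so it must have $\bar s\in\Omega$ there. For $\bar s_1=\bar s_2\ne0$ this is the range (2).

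Conversely, let $\bar s\in\Omega$. As $U$ grows, $s$ moves radially inward and stays in $\Omega$. For $z\ge0$ define $\beta$ by $\sin\beta=e^{-U}/W$ and $\cos\beta=U'/W$. Then

$$\beta'=-(1-\mu)e^{-U}<0 .$$

So $U'$ never vanishes again, $U\to\infty$, and $\beta$ falls from $\pi/2$ to 0. The function $U$ is even and $x-x(0)$ is odd. The wall therefore joins the vacua $x(0)\mp d$, where

$$d_i=\frac{3j_i}{2}\int_0^{Y_0}\frac{Y\,dY}{(1+j_i^2Y^3)\sqrt{(1+j_1^2Y^3)(1+j_2^2Y^3)-Y}}, \tag{24}$$

and $Y_0=W(\bar s)^2$ is the first positive zero of the radicand.

**Lemma 3.** *The map $\bar s\mapsto d$ is a diffeomorphism from $\Omega$ onto $\mathbb R^2$.*

*Proof.* Regard $X=e^{3U}$ as a function of $\beta$ and $j$, defined implicitly by

$$\mathcal F(X,j)\equiv\sin\beta\;X\,W(j/X)-X^{2/3}=0 .$$

Along the wall,

$$\partial_X\mathcal F=\tfrac13e^{-U}(1-\mu)>0,\qquad \partial_{j_i}\mathcal F=\frac{e^{-U}s_i}{1+s_i^2}.$$

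Comparison with (22) gives $dx_i/d\beta=\partial X/\partial j_i$. Hence

$$\frac{\partial d_i}{\partial j_k}=-\int_0^{\pi/2}\frac{\partial^2X}{\partial j_i\,\partial j_k}\,d\beta . \tag{25}$$

The integrand stays bounded as $\beta\to0$.

The Hessian of $W(s)=\sqrt{(1+s_1^2)(1+s_2^2)}$ has positive diagonal entries, and its determinant is a positive multiple of $1-s_1^2s_2^2$. It is positive definite on $\Omega$, where $s_i^2<\frac12$. The Hessian of $XW(j/X)$ is then nonnegative, and null only along the ray through $(X,j)$. Adding $-X^{2/3}$ makes the Hessian of $\mathcal F$ positive definite.

Differentiating $\mathcal F=0$ twice now shows that the Hessian of $X$ in $j$ is negative definite. So (25) is positive definite. Also $\det(\partial j/\partial\bar s)=W^{-6}(1-\mu)>0$. Thus $\bar s\mapsto d$ is a local diffeomorphism.

As $\bar s$ approaches the boundary of the bounded region $\Omega$, the wall converges on every finite interval of $z$ to a solution with $x'$ constant and nonzero. Each $x_i$ is monotonic, so $|d|\to\infty$. The map is therefore proper, and hence a covering. Since $\Omega$ is connected and $\mathbb R^2$ is simply connected, it is a diffeomorphism. ∎

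### 4.3 General symmetric spaces

We first show that two charges always suffice. At $p\in\mathcal M$ choose a compact Cartan subalgebra containing $R$. Let $\theta$ be the root of the $SU(2)$ that rotates the complex structures, and call $\langle\alpha,\theta^\vee\rangle$ the degree of a root $\alpha$. The noncompact roots are those of degree $\pm1$, and only $\pm\theta$ have degree $\pm2$ [20].

Normalize the charge under $R$ so that $\theta$ has charge 1. Our assumption on $B$ says that roots of degree 1 have charge 0 or 1. Roots of negative degree thus have charge at most 0.

By Harish-Chandra's theorem [21], a maximal flat of $\mathcal M$ is spanned by vectors $E_{\gamma_i}+E_{-\gamma_i}$. Here the $\gamma_i$ are strongly orthogonal roots of degree 1 and charge 0. Put $m_i=\langle\theta,\gamma_i^\vee\rangle\ge1$. Reflecting $\theta$ in all the $\gamma_i$ gives the root $\theta-\sum m_i\gamma_i$, of charge 1 and degree $2-\sum m_i$. Hence $\sum m_i\le2$.

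The possibilities are $(m_i)=(1),(2),(1,1)$. The roots $\pm\theta,\pm\gamma_i$ then generate $su(2,1)$, $so(4,1)$ or $so(4,2)$, respectively. This subalgebra contains the $SU(2)$ of $\theta$ and is normalized by $R$. Its orbit through $p$ is therefore a totally geodesic quaternionic submanifold preserved by the flow. It is the space of section 4.1 or one of the two subspaces named there.

All maximal flats through $p$ are related by symmetries commuting with $R$, and $R$ rotates the circle of unit triplets $n_2\perp P$. So each maximal flat, with each choice of $n_2$, lies in a slice $\mathcal S$. In rank one, $\mathcal S$ is replaced by its diagonal or by one factor.

Next consider any BPS wall with a turning point. Since $\mathcal Q$ is simply connected with nonpositive curvature, $q(0)=\exp_p\nu$ for a unique $p\in\mathcal M$ and a unique normal vector $\nu$. For any $n_2\perp P$ at $p$, the vector $v=\mathcal J_2\nu$ is tangent to $\mathcal M$, and so lies in a maximal flat. The geodesic from $p$ to $q(0)$ lies in the associated slice, where $n_2$ is parallel and stays orthogonal to $P$.

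As $n_2$ runs around its circle at $p$, we obtain in this way every allowed frame at $q(0)$. Thus every such wall lies in a slice and is given by (23). Up to gauge transformations, the turning point data are the pairs $(p,v)\in T\mathcal M$.

When $\bar s\in\Omega$, the wall joins the vacua $\exp_p(\mp d(v))$. Given two vacua, $p$ must be their midpoint, and $d$ is then fixed. Lemma 3, applied in a flat containing $d$, supplies a wall. In rank one we use that the map of Lemma 3 commutes with sign changes and with the exchange $1\leftrightarrow2$, so it restricts to a bijection on each of the lines $x_i=0$ and $x_1=\pm x_2$.

These lines include the zero sets of all restricted roots of $\mathcal M$ [21]. Hence $v$ and $d(v)$ have the same centralizer and lie in exactly the same maximal flats. Two walls with the same end points therefore come from a common flat, where they coincide by Lemma 3. This proves Theorem 2. ∎

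## 5 Conclusion

Super Janus does not depend on special properties of the axio-dilaton. In 5D $\mathcal N=2$ supergravity with vector and hypermultiplets, every sufficiently small jump of the moduli that keeps the unbroken symmetry is realized by a supersymmetric wall. On $T^{1,1}$ this gives type IIB interfaces across which the two-form periods jump. For the symmetric models of section 4, the narrow range of turning point data accounts for every jump exactly once.

Theorem 1 is local, and it does not cover a jump away from a point of enhanced symmetry. For a general moduli space we do not know how far the family of walls extends. We also do not know a string embedding of the solution (23) with generic $j_1,j_2$. The conifold truncation, whose moduli space is homogeneous, is a natural place to look for a further global result.

## References

[1] D. Bak, M. Gutperle and S. Hirano, JHEP 05 (2003) 072, hep-th/0304129.

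[2] A. B. Clark, D. Z. Freedman, A. Karch and M. Schnabl, Phys. Rev. D 71 (2005) 066003, hep-th/0407073.

[3] A. B. Clark and A. Karch, "Super Janus," JHEP 10 (2005) 094, hep-th/0506265.

[4] E. D'Hoker, J. Estes and M. Gutperle, "Ten-dimensional supersymmetric Janus solutions," hep-th/0603012.

[5] M. Suh, "Supersymmetric Janus solutions in five and ten dimensions," arXiv:1107.2796.

[6] N. Bobev, F. F. Gautason, K. Pilch, M. Suh and J. van Muiden, "Janus and J-fold solutions from Sasaki–Einstein manifolds," arXiv:1907.11132.

[7] E. D'Hoker, J. Estes and M. Gutperle, JHEP 06 (2007) 021, arXiv:0705.0022.

[8] N. Bobev, F. F. Gautason, K. Pilch, M. Suh and J. van Muiden, JHEP 05 (2020) 134, arXiv:2003.09154.

[9] F. F. Gautason, "New analytic Janus and $S^4$ solutions for $\mathcal N=2^*$," arXiv:2610.17238.

[10] I. Arav, K. C. M. Cheung, J. P. Gauntlett, M. M. Roberts and C. Rosen, arXiv:2007.07891, arXiv:2007.15095 and arXiv:2101.07264.

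[11] P. Karndumri, "Janus and RG-flow interfaces from 5D $N=4$ gauged supergravity," arXiv:2503.06704.

[12] A. Ceresole, G. Dall'Agata, R. Kallosh and A. Van Proeyen, Phys. Rev. D 64 (2001) 104006, hep-th/0104056.

[13] G. L. Cardoso, G. Dall'Agata and D. Lüst, hep-th/0104156 and hep-th/0201270; K. Behrndt and M. Cvetič, hep-th/0201272.

[14] A. Celi, A. Ceresole, G. Dall'Agata, A. Van Proeyen and M. Zagermann, Phys. Rev. D 71 (2005) 045009, hep-th/0410126.

[15] Y. Tachikawa, hep-th/0507057; J. Louis and C. Muranaka, arXiv:1601.00482.

[16] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer (1977).

[17] I. R. Klebanov and E. Witten, hep-th/9807080.

[18] D. Cassani and A. F. Faedo, arXiv:1008.0883; I. Bena, G. Giecold, M. Graña, N. Halmagyi and F. Orsi, arXiv:1008.0983; N. Halmagyi, J. T. Liu and P. Szepietowski, arXiv:1111.6567.

[19] J. Louis and C. Muranaka, "AdS$_5$ vacua from type IIB supergravity on $T^{1,1}$," arXiv:1611.02982.

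[20] J. A. Wolf, J. Math. Mech. 14 (1965) 1033.

[21] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press (1978), chapter VIII; C. C. Moore, Amer. J. Math. 86 (1964) 358.
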